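\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{argp}{Argument Principle}
\newtheorem*{fatou}{Fatou's Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\rat}{\mathcal{R}}
\newcommand{\masses}{\mathcal{M}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Counting Zeros by Explicit Constructions]{Counting Zeros of Harmonic Rational Functions by Explicit Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The images formed by a lens of $n$ point masses solve an equation $r(z)=\bar z$ with $r$ rational. Bleher, Homma, Ji, and Roeder found all the numbers of solutions that occur generically when $r$ is such a lens, a polynomial, or an arbitrary rational function. We give a short proof of their three theorems, without induction on the degree or semialgebraic geometry. For $n\ge4$, one family of lenses produces all of the counts $n+1,n+3,\ldots,5n-5$. For polynomials, a second order Taylor expansion replaces Geyer's extremal examples, whose existence rests on Thurston's Theorem.
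\end{abstract}
\maketitle

\section{Introduction}

Gravity bends light, so an observer who looks at a star past a group of massive bodies may see it in several places at once. Model the bodies by masses $\sigma_j>0$ at distinct points $z_j$ of a plane perpendicular to the line of sight, with the star behind the origin. The star then appears at the solutions of the \emph{lens equation}
\begin{equation}\label{LENS}
\bar z=r(z),\qquad r(z)=\sum_{j=1}^n\frac{\sigma_j}{z-z_j}.
\end{equation}
We will call the zeros of $r(z)-\bar z$ the \emph{images} of $r$ for any rational function $r$, whether or not it comes from a lens.

In degree $n\ge2$, Khavinson and \'Swi\c{a}tek \cite{KS} used complex dynamics to bound the number of images of a polynomial by $3n-2$, and Khavinson and Neumann \cite{KN} obtained the bound $5n-5$ for rational functions. Geyer \cite{GEYER} showed that the first bound is attained, by way of Thurston's characterization of rational maps; see also \cite{LM} for the connection with quadrature domains. Roeder \cite[Section 4]{ROEDER} later asked for an elementary proof. Rhie \cite{RHIE} attained the second bound by putting a small mass at the center of the polygonal lens of Mao, Petters, and Witt \cite{MPW}. In the other direction, Petters \cite{PETTERS} proved that a generic lens has at least $n+1$ images. The numbers that occur generically between these bounds were determined by Bleher, Homma, Ji, and Roeder \cite{BHJR}. We now state their results.

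A zero of a smooth map of the plane is \emph{sense-preserving} (s.p) if the Jacobian there is positive, \emph{sense-reversing} (s.r) if it is negative, and \emph{simple} in either case. These properties are unaffected when the map is multiplied by a smooth complex function that does not vanish at the point. The Jacobian of $r(z)-\bar z$ is $|r'(z)|^2-1$. The function $r$ is \emph{simple} if all its images are.

Let $\poly_n\subset\C^{n+1}$ be the space of polynomials of degree $n$, and let $S\poly_n(k)$ consist of the simple ones with exactly $k$ images.

\begin{thm}\label{POLYNOMIAL}
Let $n\ge2$. Each $S\poly_n(k)$ is open in $\poly_n$, and it is non-empty exactly for $k=n,n+2,\ldots,3n-2$. The remaining polynomials, namely the non-simple ones, lie in a proper real algebraic subset of $\poly_n$.
\end{thm}

Write a rational function of degree $n$ in lowest terms as
\begin{equation}\label{PQ}
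r(z)=\frac{p(z)}{q(z)}=\frac{a_nz^n+\cdots+a_0}{b_nz^n+\cdots+b_0}.
\end{equation}
The coefficients identify the space $\rat_n$ of such functions with an open subset of $\mathbb{CP}^{2n+1}$. Let $S\rat_n(k)$ consist of the simple ones with $b_n\ne0$ and exactly $k$ images.

\begin{thm}\label{RATIONAL}
Let $n\ge2$. Each $S\rat_n(k)$ is open in $\rat_n$, and it is non-empty exactly for $k=n-1,n+1,\ldots,5n-5$. The remaining functions, namely those that are non-simple or have $b_n=0$, lie in a proper real algebraic subset of $\rat_n$.
\end{thm}

\begin{rmk}
Excluding $b_n=0$ is the convention of \cite{BHJR}; see the remark after Theorem~1.2 there. It is needed for openness. The function $z+2+1/z$ is simple and has $-1/2$ as its only image, while $(1+t)z+2+1/z$ has two real images for every $t\in(0,1)$.
\end{rmk}

Finally, let $\masses_n\subset(\C\times\mathbb{R}_+)^n$ be the space of configurations $((z_j,\sigma_j))_{j=1}^n$ with distinct $z_j$. We refer to a configuration and to its function \eqref{LENS} as a \emph{lens}. Let $S\masses_n(k)$ consist of the simple lenses with exactly $k$ images.

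\begin{thm}\label{PHYSICAL}
Let $n\ge2$. Each $S\masses_n(k)$ is open in $\masses_n$, and it is non-empty exactly for $k=n+1,n+3,\ldots,5n-5$. The remaining lenses, namely the non-simple ones, lie in a proper real algebraic subset of $\masses_n$.
\end{thm}

In particular, all three exceptional sets have measure zero.

The main task is to realize each listed value of $k$. In \cite{BHJR} this is done by induction on $n$, which must be supplied in every degree with Geyer's polynomial, Rhie's lens, and a lens with $5n-7$ images. The last comes from a bifurcation analysis that depends on the parity of $n$. Parts of that argument have since been revisited. Luce, S\`ete, and Liesen gave a concise treatment of Rhie's lens \cite{LSL} and studied the effect of adding a pole to a general rational function \cite{SLL}. S\`ete and Zur \cite{SZ} obtained the intermediate counts for polynomials by crossing caustics, starting from an extremal example.

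Our proof takes no extremal example as input and analyzes no caustics. It rests on the two families
\begin{equation}\label{FAMILIES}
z+2it\,h(z)\qquad\text{and}\qquad
\frac{\epsilon}{z}+\frac MN\cdot\frac{(z^N+tz^a-1)'}{z^N+tz^a-1},
\end{equation}
where $h$ is any real polynomial whose roots are real and distinct. The first has a s.r image near every critical point of $h$. This gives an elementary proof that $3n-2$ is attained. (We do not recover Geyer's finer result that $p'$ can be made to vanish at all of these images; it is not needed.) The second is Rhie's lens with its polygon slightly deformed. It has exactly $2a$ images near the origin, so the exponent $a$ selects the count, and $5n-7$ needs no special treatment.

\subsection{Structure of the Paper}
Section~\ref{SEC NONSIMPLE} confines the non-simple functions to the zero set of a discriminant. Section~\ref{SEC ARG} recalls the standard arguments for openness, parity, and the upper bounds. Apart from basic calculus and algebra, we rely only on the two classical results stated there. Theorem~\ref{POLYNOMIAL} is proved in Section~\ref{SEC POLY}. In Section~\ref{SEC RAT} we construct the lenses and prove Theorem~\ref{RATIONAL}, and Theorem~\ref{PHYSICAL} follows in Section~\ref{SEC PHYS}. Throughout, $n\ge2$.

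\section{Nonsimple Harmonic Functions and a Discriminant}\label{SEC NONSIMPLE}

The images of $r$ are the finite fixed points of the self-map $A(z)=\overline{r(z)}$ of the Riemann sphere. Its second iterate is the rational map $R=r^*\circ r$ of degree $n^2$, where $*$ conjugates coefficients. At an image $z_0$,
\begin{equation}\label{MULTIPLIER}
R(z_0)=z_0\qquad\text{and}\qquad R'(z_0)=|r'(z_0)|^2.
\end{equation}
Passing to $R$ is a standard device \cite{KS,KN}. For a genericity argument similar to the next one, see \cite[Section 3]{LRZ}.

\begin{prop}\label{NONSIMPLE}
In each of $\poly_n$, $\rat_n$, and $\masses_n$, the non-simple elements lie in a proper real algebraic subset. In particular, the simple elements are dense.
\end{prop}

\begin{proof}
Homogenize $p,q$ to forms $P,Q$ of degree $n$ in $X,Y$. The fixed points of $R$ on the sphere are the roots of the form $YP^*(P,Q)-XQ^*(P,Q)$ of degree $n^2+1$. Its discriminant $\Delta(r)$ is a polynomial in the coefficients of $p,q$ and their conjugates, homogeneous in each of these two sets of variables. Thus $\Delta=0$ defines a real algebraic subset of each of the three spaces. By \eqref{MULTIPLIER}, a non-simple image is a multiple root and forces $\Delta=0$.

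It remains to find a polynomial and a lens for which $R$ has $n^2+1$ distinct fixed points. The polynomial $z^n$ works, since $R(z)=z^{n^2}$. For the lens, conjugate $w\mapsto-w^{-n}$ by the M\"obius map $w=(z-i)/(z+i)$, which takes $\cot\theta$ to $e^{-2i\theta}$. The resulting function $r$ has degree $n$ and satisfies
\[
r(\cot\theta)=\tan n\theta .
\]
It vanishes at $\infty$. Its poles are $\cot\theta_j$, where $\theta_j=(2j-1)\pi/(2n)$ and $1\le j\le n$, with residues $1/(n\sin^2\theta_j)>0$. Hence $r$ is a lens and $r^*=r$. So $R=r\circ r$ is conjugate to $w\mapsto\pm w^{n^2}$, which has $n^2+1$ distinct fixed points.
\end{proof}

\section{The Argument Principle and Fatou's Lemma}\label{SEC ARG}

\begin{lem}\label{STABLE}
Let $F_\lambda:\C\to\C$ be a smooth family of maps and $D$ a closed disk. Suppose that the zeros of $F_{\lambda_0}$ in $D$ are simple and not on $\partial D$. Then for $\lambda$ near $\lambda_0$ the zeros of $F_\lambda$ in $D$ are simple, and the numbers of s.p and s.r zeros in $D$ are unchanged.
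\end{lem}

\begin{proof}
Simple zeros are isolated, so there are finitely many in $D$. By the Implicit Function Theorem, each has a fixed open neighborhood containing exactly one zero of $F_\lambda$, with the same sign of the Jacobian. On the compact remainder of $D$, the map $F_\lambda$ stays non-zero.
\end{proof}

We use the following two results; see \cite[\S6]{MILNOR1} and \cite[Thm.~8.6]{MILNOR2}, respectively.

\begin{argp}
If a smooth map $F$ from a closed disk $D$ to $\C$ has only simple zeros, none on $\partial D$, then the number of s.p zeros minus the number of s.r zeros is the winding number of $F|_{\partial D}$ about $0$.
\end{argp}

\begin{fatou}
If $R$ is a rational map of degree at least $2$ with $R(z_0)=z_0$ and $|R'(z_0)|<1$, then the orbit of some critical point of $R$ converges to $z_0$.
\end{fatou}

The bounds in the next proposition, and their proof, come from \cite{KS,KN}.

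\begin{prop}\label{BOUNDS}
The sets $S\poly_n(k)$, $S\rat_n(k)$, and $S\masses_n(k)$ are open. Moreover, if $r$ is simple of degree $n$ and has $k$ images, of which $k_-$ are s.r, then
\begin{enumerate}
\item $k=n+2k_-$ and $k_-\le n-1$ when $r$ is a polynomial;
\item $k=n-1+2k_-$ and $k_-\le 2n-2$ when $b_n\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $p$ and $q$ are coprime, $F=p-\bar zq$ has the same zeros as $r-\bar z$, with the same orientations. For large $|z|$, it is dominated by $a_nz^n$ in case (1), where we take $q=1$, and by $-b_nz^n\bar z$ in case (2). This holds locally uniformly in the coefficients, so one disk contains the images of all nearby functions. Lemma~\ref{STABLE} gives openness, lenses being included in case (2). The winding number of $F$ on a large circle is $n$ or $n-1$, respectively, and it equals $k-2k_-$ by the Argument Principle.

Let $z_0$ be a s.r image. By \eqref{MULTIPLIER} and Fatou's Lemma, some critical point $c$ of $R=A\circ A$ tends to $z_0$ under iteration of $R$, and hence under iteration of $A$. By the chain rule, $c$ or $A(c)$ is a critical point of $r$. So each s.r image is the limit of the $A$-orbit of a critical point of $r$. There are at most $2n-2$ critical points. For a polynomial, at most $n-1$ of them are finite, and $\infty$ is fixed by $A$.
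\end{proof}

\section{Polynomial Case}\label{SEC POLY}

Every real number is a non-simple image of the identity map. We obtain extremal polynomials by perturbing this map in the imaginary direction.

\begin{prop}\label{EXTREMAL}
Let $h$ be a real polynomial of degree $d\ge2$ with $d$ distinct real roots. For small $t>0$, the polynomial $p_t(z)=z+2it\,h(z)$ has at least $d-1$ s.r images.
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_d$ be the roots of $h$. By Rolle's Theorem, $h$ has $d-1$ distinct real critical points between them. It suffices to find a s.r image near each such point $c$. We have $h(c)h''(c)<0$, because
\[
\frac{h''(c)}{h(c)}=\Big(\frac{h'}{h}\Big)'(c)=-\sum_{j=1}^d\frac1{(c-x_j)^2}.
\]
With $z=x+iy$, the equation $p_t(z)=\bar z$ reads $y+th(z)=0$. Write $\Imag h(z)=y\,v(x,y)$, where $v$ is a polynomial, even in $y$, with $v(x,0)=h'(x)$. Then every solution of
\[
v(x,y)=0,\qquad y+t\Real h(x+iy)=0
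\]
is an image. At $t=0$ this system has the solution $(c,0)$, with Jacobian matrix $\operatorname{diag}(h''(c),1)$. The Implicit Function Theorem continues it to a solution $z(t)=c-it\,h(c)+O(t^2)$. At this image,
\[
p_t'(z(t))=1+2it\,h'(z(t))=1+2h(c)h''(c)\,t^2+O(t^3),
\]
which has modulus less than $1$ for small $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{POLYNOMIAL}]
By Propositions~\ref{NONSIMPLE} and~\ref{BOUNDS}, we need only find, for $0\le m\le n-1$, a simple polynomial of degree $n$ with $k_-=m$. For $m=0$ take $z^n+2$. Wherever its derivative has modulus at most $1$, we have $|z|<1<|z^n+2|$, so all its images are s.p.

For $m\ge1$, apply Proposition~\ref{EXTREMAL} with $d=m+1$. Since s.r images persist under perturbation and simple polynomials are dense, there is a simple $p$ of degree $d$ with $k_-\ge m$. By Proposition~\ref{BOUNDS}, $k_-=m$. If $d=n$ we are done.

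If $d<n$, we add a small leading term, as in \cite{BHJR}, and set $\widetilde p=p+\epsilon z^n$. An image of $\widetilde p$ with $|\widetilde p\,'(z)|\le1$ satisfies
\[
|np(z)-zp'(z)|=|n\widetilde p(z)-z\widetilde p\,'(z)|\le(n+1)|z|.
\]
The polynomial $np-zp'$ has degree $d\ge2$, so this confines $z$ to a disk $D$ independent of $\epsilon$. Enlarge $D$ so that its interior contains the images of $p$. All images of $\widetilde p$ outside $D$ are s.p. For small $\epsilon>0$, Lemma~\ref{STABLE} shows that those in $D$ are simple and that exactly $m$ are s.r.
\end{proof}

\section{Rational Case}\label{SEC RAT}

Given $r$ with $r(0)\ne\infty$, put
\[
g(z)=z\,r(z)\qquad\text{and}\qquad G(z)=|z|^2-g(z).
\]
For $\epsilon\ge0$ we have $r(z)+\epsilon/z-\bar z=(\epsilon-G(z))/z$. So the non-zero images of $r+\epsilon/z$ are the non-zero solutions of $G=\epsilon$. They all lie on the curve $\Gamma=\{\Imag g=0\}$, which does not depend on $\epsilon$ and along which $G$ is real. Where $g'\ne0$, this curve is smooth and its tangent line is the kernel of $d(\Imag G)$. Therefore
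\begin{equation}\label{TEST}
\text{such an image is simple if $g'\ne0$ there and $G$ has non-zero derivative along $\Gamma$.}
\end{equation}
This reduces both of the counts below to one-variable calculus. The first concerns the polygonal lenses of \cite{MPW}.

\begin{lem}\label{POLYGON}
For $N\ge2$, let $\rho_{N,M}(z)=Mz^{N-1}/(z^N-1)$ be the lens with mass $M/N$ at each $N$-th root of unity. Then $\rho_{N,1/2}$ is simple with $N+1$ images. Also $\rho_{N,3}$ is simple, with $3N+1$ images if $N\ge3$ and $5$ images if $N=2$.
\end{lem}

\begin{proof}
Let $M\in\{1/2,3\}$. The origin is a simple image, since the derivative there is $0$ or $-M$. Away from the origin and the poles, $g=Mz^N/(z^N-1)$ has $g'\neq0$ and is real exactly on the $2N$ rays $z^N=\pm s^N$, where $s=|z|$. On these rays,
\[
G=s^2\Big(1-\frac{M}{u(s)}\Big),\qquad u(s)=s^2\mp s^{2-N}.
\]
So the images on a ray are the roots of $u(s)=M$, and by \eqref{TEST} simple roots give simple images.

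The function $s^2-s^{2-N}$ has positive derivative and increases from negative values to $\infty$. This gives $N$ simple images. The function $s^2+s^{2-N}$ exceeds $1$, so it never equals $1/2$. It is strictly convex, equals $2$ at $s=1$, and tends to $\infty$ as $s\to\infty$. As $s\to0$ it tends to $\infty$ if $N\ge3$ and to $1$ if $N=2$. Hence it takes the value $3$ twice if $N\ge3$ and once if $N=2$, always with non-zero derivative.
\end{proof}

The second count describes the effect of adding a small mass. The idea is Rhie's \cite{RHIE}. The case $a=1$ is the inductive step of \cite{BHJR}. For $a\ge3$, S\`ete, Luce, and Liesen \cite[Thm.~3.1]{SLL} found at least $2a$ images near the new mass, by truncating $g$ to a monomial and controlling the error with Rouch\'e's Theorem; see also their Theorem~3.14. A change of coordinate removes the error term and gives the exact count, together with simplicity.

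\begin{lem}\label{POLE}
Let $r\in S\rat_N(k)$ with $N\ge2$, let $z_0\in\C$ be a point other than a pole, and let $a\ge1$ be the order of vanishing of $(z-z_0)(r(z)-\bar z_0)$ at $z_0$. If $a=2$, assume that $|r'(z_0)|<1$. Then for small $\epsilon>0$, the function $r+\epsilon/(z-z_0)$ is simple and has exactly $k+2a-1$ images.
\end{lem}

\begin{proof}
Replacing $r(z)$ by $r(z+z_0)-\bar z_0$, we may assume that $z_0=0$. Since $G(0)=0$, the images to be counted are all the solutions of $G=\epsilon$. The zeros of $G$ are the origin and the images of $r$, and $|G|\to\infty$ at $\infty$ and at the poles of $r$. So, given disjoint neighborhoods of these zeros, all solutions of $G=\epsilon$ lie in them once $\epsilon$ is small.

At each non-zero image of $r$, the map $G$ is a local diffeomorphism, and we get exactly one solution, which is simple. If $a=1$, the origin is not an image of $r$, and $G$ is a local diffeomorphism there too. The total is then $k+1$.

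If $a\ge2$, the origin is one of the $k$ images of $r$, and we must show that it yields exactly $2a$ solutions, all simple. Choose a local holomorphic coordinate $z=\beta w+O(w^2)$ in which $g=w^a$. Then $\Gamma$ consists locally of the $2a$ rays $w=se^{\pi ij/a}$, $s\ge0$, and on the $j$-th ray $G$ is the real analytic function
\[
|\beta|^2s^2-(-1)^js^a+O(s^3).
\]
Its coefficient of $s^2$ is positive. This is clear for $a\ge3$, and for $a=2$ it holds because $|\beta|^2=1/|r'(0)|>1$. So on some interval $0<s\le\delta$ the function increases from $0$ with positive derivative. For small $\epsilon$, each ray therefore carries exactly one solution with $|w|<\delta$, and it is simple by \eqref{TEST}.
\end{proof}

\begin{prop}\label{LENSES}
$S\masses_n(k)$ is non-empty for $k=n+1,n+3,\ldots,5n-5$.
\end{prop}

\begin{proof}
Suppose first that $N=n-1\ge3$. For $M\in\{1/2,3\}$ and $1\le a\le N$, let
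\[
r(z)=\frac MN\cdot\frac{Nz^{N-1}+atz^{a-1}}{z^N+tz^a-1}.
\]
For small $t>0$, this is the lens with mass $M/N$ at each of the $N$ distinct roots of $z^N+tz^a-1$, and it is close to $\rho_{N,M}$. By Lemma~\ref{POLYGON} and openness, we can fix $t>0$ so that $r$ is simple, has $N+1$ images if $M=1/2$ and $3N+1$ if $M=3$, and satisfies $|r'(0)|<1$.

Now $zr(z)$ vanishes to order exactly $a$ at the origin. By Lemma~\ref{POLE}, for small $\epsilon>0$ the $n$-point lens $r+\epsilon/z$ is simple and has
\[
N+2a\ \text{ images if }M=\tfrac12,\qquad 3N+2a\ \text{ images if }M=3.
\]
As $a$ runs from $1$ to $N$, these are the numbers $N+2,N+4,\ldots,5N$, as required.

Lemma~\ref{POLYGON} gives $k=3,5$ for $n=2$ and $k=4,10$ for $n=3$. For the two remaining values with $n=3$, apply Lemma~\ref{POLE} to $\rho_{2,3}$. The point $z_0=i$ is not an image, so it has $a=1$ and gives $k=6$. The point $z_0=i\sqrt2$ is an image with $\rho_{2,3}'(z_0)=1/3$, so it has $a=2$ and gives $k=8$.
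\end{proof}

\begin{proof}[Proof of Theorem~\ref{RATIONAL}]
The set from Proposition~\ref{NONSIMPLE}, together with the hyperplane $b_n=0$, is a proper real algebraic subset of $\rat_n$. Proposition~\ref{BOUNDS} gives openness and rules out the values of $k$ not listed. Proposition~\ref{LENSES} realizes every listed value except $n-1$. For that one take $r(z)=z^{-n}$. Its images are the $(n-1)$-st roots of unity, and they are simple because $|r'|=n$ there.
\end{proof}

\section{Physical Case}\label{SEC PHYS}

It remains to exclude $k=n-1$ for lenses. As in \cite{BHJR}, we do so by minimizing the time delay.

\begin{prop}[Petters \cite{PETTERS}]\label{MINIMUM}
Every simple lens has a s.r image.
\end{prop}

\begin{proof}
The function $T(z)=\frac12|z|^2-\sum_j\sigma_j\log|z-z_j|$ tends to $+\infty$ at $\infty$ and at each $z_j$, so it attains a minimum. Since $2\partial_zT=\bar z-r(z)$, a minimum point is an image. The Hessian determinant of $T$ is $1-|r'|^2$. It is non-negative at a minimum and non-zero at a simple image, so this image is s.r.
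\end{proof}

\begin{proof}[Proof of Theorem~\ref{PHYSICAL}]
By Propositions~\ref{BOUNDS} and~\ref{MINIMUM}, the sets $S\masses_n(k)$ are open, and a simple lens has $n-1+2k_-$ images with $1\le k_-\le2n-2$. All of these numbers occur by Proposition~\ref{LENSES}. The assertion about non-simple lenses is Proposition~\ref{NONSIMPLE}.
\end{proof}

\end{document}
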